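\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Divergence sets and the type problem for translates of non-negative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be an infinite discrete subset of $[0,\infty)$. It is called type $1$ if, for each measurable $f\ge 0$, the series $\sum_{\lambda\in\Lambda}f(x+\lambda)$ converges almost everywhere or diverges almost everywhere, and type $2$ otherwise. Buczolich, Hanson, Maga and V\'ertesy proved that type $2$ is always witnessed by a characteristic function.

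We determine, for every $\Lambda$, all divergence sets of such series modulo null sets. They are the sets in which the points of $F_k-\Lambda$ become uniformly distributed, for some finite sets $F_k$ moving off to infinity, and each of them comes from the characteristic function of an open set. This gives a necessary and sufficient counting condition for type $2$. We also prove that the type $2$ sets form a complete analytic class, so that no Borel condition can characterize them.

As applications we decide when a witness can converge almost everywhere on an interval, and we find the type of all sets built from arithmetic progressions on the unit intervals, also after random deletion of points.
\end{abstract}

\section{Introduction}\label{secintro}

Around 1970 von Weizs\"acker \cite{W} and Haight \cite{H} asked whether the series $\sum_n f(nx)$ obeys a zero-one law for non-negative measurable $f$. Buczolich and Mauldin \cite{BM1} gave a counterexample. Their $f$ is the characteristic function of an open set, and the series diverges at every point of one interval and converges at almost every point of another. A logarithmic change of variable turns $\sum_n f(nx)$ into a series of translates along $\{\log n\}$. This led Buczolich, Kahane and Mauldin \cite{BKM} to the following setting.

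Throughout, $\Lambda\subset[0,\infty)$ is an infinite set with finitely many points in each bounded interval, and $\mu$ is Lebesgue measure. For a measurable $f:\R\to[0,\infty)$ put
$$s_f(x)=\sum_{\lambda\in\Lambda}f(x+\lambda),\qquad C(f)=\{s_f<\infty\},\qquad D(f)=\{s_f=\infty\}.$$

\begin{definition}
A function $f$ is a \emph{witness} for $\Lambda$ if $\mu(C(f))>0$ and $\mu(D(f))>0$. The set $\Lambda$ is \emph{type $2$} if it has a witness, and \emph{type $1$} if it has none.
\end{definition}

Our starting point is a result of Buczolich, Hanson, Maga and V\'ertesy, which settled a question from \cite{BKM}.

\begin{theorem}[{\cite[Theorem 3.1]{BHMV1}}]\label{thold}
Every type $2$ set has a witness of the form $\one_U$ with $U$ open.
\end{theorem}

This theorem does not say which sets are type $2$, or which sets occur as $D(f)$. Several sufficient conditions for type $2$ are known. It is enough that the gaps of $\Lambda$ do not tend to zero \cite[Theorem 4]{BKM}, that $\Lambda$ has suitably placed rationally independent elements \cite[Theorem 5]{BKM}, or that the numbers of its points in consecutive intervals of a fixed length have unbounded ratios \cite[Theorem 2.1]{BHMV2}. Complete answers were obtained for two special families.

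\begin{example}\label{exknown}
Let $(m_k)$ and $(n_k)$ be strictly increasing sequences in $\N=\{1,2,\dots\}$.

(a) The set $\bigcup_k(2^{-m_k}\Z\cap[n_k,n_{k+1}))$ is type $1$ exactly when $m_{k+1}-m_k$ is bounded \cite[Theorem 2.3]{BHMV2}.

(b) For $0<\alpha<1$ the set $\bigcup_k(\alpha^k\Z\cap[n_k,n_{k+1}))$ is type $1$ exactly when $1/\alpha$ is an integer \cite{BKM,BM2}.
\end{example}

The general question goes back to \cite{BKM}, and the survey \cite[Section 4]{Bu} calls it the main unsolved problem of the area.

\begin{question}\label{qmain}
Which sets $\Lambda$ are type $2$?
\end{question}

For a finite set $F\subset\R$ and a bounded interval $I$ define
\begin{equation}\label{defN}
N_F(I)=\#\big((F-\Lambda)\cap I\big).
\end{equation}
A point with several representations $y-\lambda$ is counted only once. We write $F_k\to\infty$ if $\inf F_k\to\infty$.

In Section \ref{secmain} we prove our main result, Theorem \ref{thmain}. A measurable set $D$ equals some $D(f)$ almost everywhere if and only if there are finite sets $F_k\to\infty$ and numbers $\delta_k>0$ with
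$$\delta_kN_{F_k}(I)\to\mu(D\cap I)\quad\text{for every bounded interval }I,$$
and then one can take $f=\one_U$ with $U$ open. This contains Theorem \ref{thold}, and it yields an answer to Question \ref{qmain} in Theorem \ref{thtype}. The argument of \cite{BHMV1} already preserves prescribed bounded parts of $C(f)$ and $D(f)$ up to null sets, so the essential new point is the description by finite sets.

In Section \ref{secint} we characterize the sets having a witness as strong as the one in \cite{BM1}, with divergence on an interval and almost everywhere convergence on another. Theorem \ref{thnoint} shows that some type $2$ sets have no such witness.

In Section \ref{secap} we make the criterion explicit for the sets $\bigcup_k(\alpha_k\Z\cap[k,k+1))$ with arbitrary real steps $\alpha_k\to0$, and for their subsets of positive lower density. This covers both parts of Example \ref{exknown}. It also replaces the two partial results on random deletion, \cite[Theorems 4.3 and 4.5]{BHMV1}, by a complete dichotomy.

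Our criterion quantifies over infinite sequences of finite sets, and one might hope for a condition stated through gaps, densities, series and linear relations in $\Lambda$. Theorem \ref{thborel} in Section \ref{secborel} rules this out: in the product topology type $2$ is a complete analytic property, and hence it is not Borel. An analogue in harmonic analysis is the Kaufman--Solovay theorem on closed sets of uniqueness, see \cite{KL}. There is no conflict with \cite[Theorem 6]{BKM}, where type $2$ is shown to be open in the much finer box topology. We do not know whether type $2$ becomes a Borel property when the gaps of $\Lambda$ are required to decrease monotonically.

Some of our tools are borrowed. Lemma \ref{lemselect} is the random selection of \cite{BHMV1}. The random translates in Lemma \ref{lemthick} are in the spirit of Stein \cite{St} and Sawyer \cite{Sa}, and Lemma \ref{lemsample} is a transference argument of Calder\'on's kind \cite{Ca}. Section \ref{secap} uses the theorems of Jessen \cite{J} and of Dubins and Pitman \cite{DP} on Riemann sums, and a sumset construction related to Rudin's counterexample \cite{Ru}.

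\section{Preliminaries}\label{secprel}

Intervals are non-degenerate unless we say otherwise. A \emph{simple set} is a finite, possibly empty, union of bounded intervals. For $E\subset\R$ the sets
\begin{equation}\label{defCn}
C_n(E)=\{x\in[-n,n]:(x+\Lambda)\cap E\cap[n,\infty)=\emptyset\},\qquad n\in\N,
\end{equation}
increase to $C(\one_E)$.

\begin{definition}
For disjoint measurable sets $C,D$, for $k\in\N$ and for a simple set $E$ put
$$e_k(E)=\mu\big([-k,k]\cap C\cap(E-\Lambda)\big)+\mu\big(([-k,k]\cap D)\setminus(E-\Lambda)\big).$$
The pair $(C,D)$ is \emph{separated} if for all $k\in\N$ and $\eps>0$ there is a simple set $E\subset[k,\infty)$ with $e_k(E)<\eps$.
\end{definition}

\begin{lemma}\label{lemglue}
If $(C,D)$ is separated, then there is an open set $U$ such that $D\subset D(\one_U)$ and $\mu(C\cap D(\one_U))=0$.
\end{lemma}

\begin{proof}
Take simple sets $E_k\subset[k,\infty)$ with $e_k(E_k)<2^{-k}$. Removing endpoints, we may assume that they are open. Let $U_0=\bigcup_kE_k$. Each $E_k$ is bounded and each bounded set meets only finitely many of them, so $D(\one_{U_0})=\limsup_k(E_k-\Lambda)$. By the Borel--Cantelli lemma, $C\cap D(\one_{U_0})$ and $Z=D\setminus D(\one_{U_0})$ are null.

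The function $w(y)=1+\#(\Lambda\cap[0,2|y|])$ is locally bounded. Hence the null set $Z+\Lambda$ lies in an open set $V$ with $\int_Vw<\infty$. Then $Z\subset D(\one_V)$, while
$$\int_{-k}^ks_{\one_V}(x)\,dx=\int_V\#(\Lambda\cap[y-k,y+k])\,dy<\infty$$
for every $k$. Thus $D(\one_V)$ is null, and $U=U_0\cup V$ works.
\end{proof}

The next lemma is a case of the results in \cite{J,DP}. We include the short argument.

\begin{lemma}\label{lemriemann}
Let $S$ be a finite set of primes, $t>0$, and let $B$ be bounded and measurable. For almost every $x$,
$$\frac tq\,\#\Big(B\cap\Big(x+\frac tq\Z\Big)\Big)\to\mu(B)$$
as $q\to\infty$ through the positive integers whose prime factors lie in $S$.
\end{lemma}

\begin{proof}
For $\phi\in L^2(\R/t\Z)$ put $R_q\phi(x)=q^{-1}\sum_{j=0}^{q-1}\phi(x+jt/q)$. For a prime $p$, the operators $R_{p^a}$, $a\ge0$, are conditional expectations along a decreasing sequence of $\sigma$-algebras. Doob's inequality gives $\|\sup_aR_{p^a}|\phi|\|_2\le2\|\phi\|_2$. Since $R_{qq'}=R_qR_{q'}$ for coprime $q,q'$, the supremum over all admissible $q$ satisfies $\|\sup_q|R_q\phi|\|_2\le2^{\#S}\|\phi\|_2$. For continuous $\phi$ the averages $R_q\phi$ tend to the mean of $\phi$. Hence they do so almost everywhere for every $\phi\in L^2$. Now take $\phi(x)=\#(B\cap(x+t\Z))$.
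\end{proof}

\section{Finite sets determine all divergence sets}\label{secmain}

\begin{theorem}\label{thmain}
For every $\Lambda$ and every measurable set $D\subset\R$ the following are equivalent.
\begin{itemize}
\item[(i)] $D=D(f)$ modulo null sets for some measurable $f\ge0$.
\item[(ii)] There is an open set $U$ with $D\subset D(\one_U)$ and $\mu(D(\one_U)\setminus D)=0$.
\item[(iii)] There are finite sets $F_k\to\infty$ and numbers $\delta_k>0$ such that $\delta_kN_{F_k}(I)\to\mu(D\cap I)$ for every bounded interval $I$.
\end{itemize}
Moreover, for every measurable $f\ge0$ there is a Lebesgue measurable set $E$ with $D(\one_E)=D(f)$, without any exceptional points.
\end{theorem}

\begin{theorem}\label{thtype}
The set $\Lambda$ is type $2$ if and only if there are finite sets $F_k\to\infty$, numbers $\delta_k>0$ and a non-negative $u\in L^1(0,1)$ with $0<\mu(\{u>0\})<1$ such that
\begin{equation}\label{eqtype}
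\delta_kN_{F_k}(I)\to\int_Iu\qquad\text{for every interval }I\subset(0,1).
\end{equation}
In this case $u$ can be taken to be a characteristic function.
\end{theorem}

We need four lemmas. The first two lead from functions to simple sets and then to finite sets, and the other two lead back.

\begin{lemma}\label{lemselect}
For every measurable $f\ge0$ the pair $(C(f),D(f))$ is separated.
\end{lemma}

\begin{proof}
Replacing $f$ by $\min(f,1)$ changes neither set, so let $f\le1$. Fix $k$ and $\eps$, put $K=[-k,k]$, and for $g\ge0$ define
$$\Phi(g)=\int_{K\cap C(f)}\min(1,s_g)+\int_{K\cap D(f)}e^{-s_g}.$$
Consider $g=f\one_{[a,b)}$. By dominated convergence the first integral tends to $0$ as $a\to\infty$, uniformly in $b$. For fixed $a$ the second one tends to $0$ as $b\to\infty$. Fix $k\le a<b$ with $\Phi(g)<\eps$.

Divide $[a,b)$ into $n$ equal half-open cells, and let $g_n$ be obtained by averaging $g$ over each cell. Then $g_n\to g$ in $L^1$. For $x\in K$ only the finite set $\Lambda_0=\Lambda\cap[a-k,b+k]$ contributes to $s_g(x)$ and $s_{g_n}(x)$, so $\Phi(g_n)\to\Phi(g)$. Choose $n$ so that $\Phi(g_n)<\eps$ and the cells are shorter than all gaps of $\Lambda_0$.

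Select the cells independently, each with probability equal to the value of $g_n$ on it, and let $E$ be the union of the selected cells. For $x\in K$ the points of $(x+\Lambda)\cap[a,b)$ lie in different cells. Hence
$$\mathbb P(x\in E-\Lambda)\le\min(1,s_{g_n}(x)),\qquad
\mathbb P(x\notin E-\Lambda)=\prod_{\lambda\in\Lambda}(1-g_n(x+\lambda))\le e^{-s_{g_n}(x)}.$$
By Fubini's theorem the expectation of $e_k(E)$ is at most $\Phi(g_n)<\eps$.
\end{proof}

\begin{lemma}\label{lemsample}
Let $E$ be a simple set, $K$ a bounded interval and $\eps>0$. There are a finite set $F\subset E$ and $\delta>0$ such that
$$|\delta N_F(I)-\mu((E-\Lambda)\cap I)|<\eps\qquad\text{for every interval }I\subset K.$$
\end{lemma}

\begin{proof}
The set $\Lambda_0=\Lambda\cap(E-K)$ is finite, and we may assume that it is non-empty. The set $X=(E-\Lambda)\cap K$ is a union of finitely many, say $r$, disjoint and possibly degenerate intervals. The group $H$ generated by $\Lambda_0$ is isomorphic to some $\Z^d$. Given $\eta>0$, a large cube $Q$ in this group satisfies
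$$\#Q'\le(1+\eta)\#Q,\qquad\text{where }Q'=Q+\Lambda_0-\Lambda_0.$$
Choose $0<\theta<\eta$ with $\theta\Z\cap H=\{0\}$; this excludes only countably many values. Put
$$F=E\cap(Q+\Lambda_0+\theta\Z),\qquad\delta=\theta/\#Q.$$
If $x\in K$, $\lambda\in\Lambda$ and $x+\lambda\in E$, then $\lambda\in\Lambda_0$. Therefore
$$X\cap(Q+\theta\Z)\subset(F-\Lambda)\cap K\subset X\cap(Q'+\theta\Z).$$
Different elements of $H$ lie in different cosets of $\theta\Z$. The number of points of any such coset in $X\cap I$ differs from $\mu(X\cap I)/\theta$ by at most $r$. Thus
$$\mu(X\cap I)-r\eta\le\delta N_F(I)\le(1+\eta)(\mu(X\cap I)+r\eta),$$
and it remains to take $\eta$ small.
\end{proof}

\begin{lemma}\label{lemthick}
Let $C,D$ be disjoint measurable sets, $F\subset[k,\infty)$ a finite set, and $\eta,\tau>0$. Put
$$\psi(x)=\exp\big(-\tau N_F((x-\eta,x])\big).$$
Then there is a simple set $E\subset[k,\infty)$ with
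\begin{equation}\label{eqthick}
e_k(E)\le\int_{[-k,k]\cap C}(1-\psi)+\int_{[-k,k]\cap D}\psi.
\end{equation}
\end{lemma}

\begin{proof}
Divide $[0,\eta)$ into equal half-open cells which are shorter than all gaps of the finite set $(F-\Lambda)\cap[-k-\eta,k]$. Select each cell independently with probability $1-e^{-\tau}$. Let $A$ be the union of the selected cells, and put $E=F+A$.

A point $x\in[-k,k]$ belongs to $E-\Lambda$ exactly when $x-\xi\in A$ for some $\xi\in(F-\Lambda)\cap(x-\eta,x]$. These points $x-\xi$ lie in different cells, so $\mathbb P(x\notin E-\Lambda)=\psi(x)$. Hence the right-hand side of \eqref{eqthick} is the expectation of $e_k(E)$.
\end{proof}

\begin{lemma}\label{lemdensity}
Let $W$ be $\R$ or $(0,1)$, and let $u\ge0$ be locally integrable on $W$. Suppose that $F_j\to\infty$ are finite sets, $\delta_j>0$, and $\delta_jN_{F_j}(I)\to\int_Iu$ for every bounded interval $I\subset W$. Then the sets $C=\{x\in W:u(x)=0\}$ and $D=W\setminus C$ form a separated pair $(C,D)$.
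\end{lemma}

\begin{proof}
Fix $k$. Apply Lemma \ref{lemthick} with $F=F_j$ and $\tau=T\delta_j/\eta$, where $j$ is so large that $F_j\subset[k,\infty)$. The bound in \eqref{eqthick} is the integral of $|\psi-\one_C|$ over $[-k,k]\cap W$. The points $x\in W$ with $(x-\eta,x]\not\subset W$ contribute at most $\eta$. At the other points of $W$,
$$\psi(x)\to\exp\Big(-\frac T\eta\int_{x-\eta}^xu\Big)\qquad\text{as }j\to\infty.$$
As $\eta\to0$, this limit tends to $e^{-Tu(x)}$ almost everywhere, by Lebesgue's differentiation theorem. Finally, $e^{-Tu}\to\one_C$ on $W$ as $T\to\infty$. By bounded convergence the integral becomes arbitrarily small if we choose first $T$, then $\eta$, and then $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Assume (i). Lemma \ref{lemselect} gives simple sets $E_k\subset[k,\infty)$ such that $E_k-\Lambda$ and $D$ differ in $[-k,k]$ by a set of measure less than $1/k$. Lemma \ref{lemsample}, applied to $E_k$ with $K=[-k,k]$ and $\eps=1/k$, gives (iii). Next, (iii) implies (ii) by Lemma \ref{lemdensity} with $u=\one_D$ and Lemma \ref{lemglue}. Clearly (ii) implies (i).

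For the last assertion take $U$ as in (ii) for $D=D(f)$. Let $H$ be the countable group generated by $\Lambda$. Then $Z=(D(\one_U)\setminus D(f))+H$ is a null set and a union of cosets of $H$. Given a coset $Y\subset Z$, form a random set $E_Y\subset Y$ by including each $y\in Y$ independently with probability $\min(f(y),1)$. Since $Y$ is countable and $Y+\Lambda\subset Y$, the two Borel--Cantelli lemmas show that almost surely
$$D(\one_{E_Y})\cap Y=D(f)\cap Y.$$
Use the axiom of choice to fix one such $E_Y$ for each $Y$. The set $E=(U\setminus Z)\cup\bigcup_YE_Y$ differs from $U$ by a null set, and $D(\one_E)=D(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thtype}]
If \eqref{eqtype} holds, then Lemmas \ref{lemdensity} and \ref{lemglue} produce a witness. Conversely, let $f$ be a witness and $D=D(f)$. The continuous function $a\mapsto\mu(D\cap(a,a+1))$ is neither identically $0$ nor identically $1$, so at some $a$ its value lies in $(0,1)$. Take $F_k$ and $\delta_k$ from Theorem \ref{thmain}(iii). Then \eqref{eqtype} holds for the sets $F_k-a$, with $u$ the restriction of $\one_{D-a}$ to $(0,1)$.
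\end{proof}

\begin{remark}
By Lemmas \ref{lemselect} and \ref{lemglue}, the class of divergence sets modulo null sets is closed under convergence in measure on bounded intervals. Buczolich, Maga and V\'ertesy \cite{BMV} constructed a $\Lambda$ for which this class contains all open sets. It follows that for their $\Lambda$ it contains all measurable sets.
\end{remark}

\begin{remark}
In the last assertion of Theorem \ref{thmain} one cannot require $E$ to be Borel, or even to have the Baire property. Take
$$\Lambda=\bigcup_{k\in\N}(2^{-k^2}\Z\cap[k,k+1)),\qquad f=\sum_{k\in\N}2^{-k^2}\one_{[k,k+1)}.$$
The $k$th summand of $f$ contributes at least $1$ to $s_f(x)$ if $x\le0$, and at most $2^{1-2k}$ if $x\ge1$. Suppose that $E$ has the Baire property and $C(\one_E)\supset[1,\infty)$. Then some $C_n(E)$ is comeager in an interval $I$. As $I+\Lambda$ contains a right half-line, $E$ is meager on a right half-line. So $D(\one_E)$ is meager and differs from $D(f)$.
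\end{remark}

\section{Witness functions that converge on an interval}\label{secint}

\begin{theorem}\label{thint}
For every $\Lambda$ the following are equivalent.
\begin{itemize}
\item[(a)] There is a witness $f$ such that $C(f)$ contains almost all of some interval.
\item[(b)] There is an open set $U$ such that $D(\one_U)$ contains an interval and $C(\one_U)$ contains almost all of an interval.
\item[(c)] There are bounded intervals $I,J$ and finite sets $F_k\subset[k,\infty)$ such that $N_{F_k}(J)>kN_{F_k}(I)$ for all $k\in\N$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Under (a), choose bounded intervals $I,J$ with $\mu(D(f)\cap I)=0<\mu(D(f)\cap J)$. A subsequence of the sets from Theorem \ref{thmain}(iii) satisfies (c).

Assume (c), and put $\eta=\mu(I)/2$. Cut $J$ into finitely many intervals of length at most $\eta/2$. Replacing $J$ by one of them and passing to a subsequence, we obtain $N_{F_j}(J)>0$ and $N_{F_j}(I)/N_{F_j}(J)\to0$. Choose $\tau_j>0$ with $\tau_jN_{F_j}(I)\to0$ and $\tau_jN_{F_j}(J)\to\infty$. The sets
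$$C=\{x:(x-\eta,x]\subset I\},\qquad D=\{x:(x-\eta,x]\supset J\}$$
are intervals, and they are disjoint since $J\not\subset I$. In Lemma \ref{lemthick} with $F=F_j$ and $\tau=\tau_j$, the function $\psi$ tends uniformly to $1$ on $C$ and to $0$ on $D$. Thus $(C,D)$ is separated, and Lemma \ref{lemglue} gives (b).
\end{proof}

For a type $1$ set condition (c) fails, which means the following.

\begin{corollary}\label{corcomp}
If $\Lambda$ is type $1$, then for all bounded intervals $I,J$ there is $M$ such that
\begin{equation}\label{eqcomp}
N_F(J)\le MN_F(I)\qquad\text{for every finite }F\subset[M,\infty).
\end{equation}
\end{corollary}

One-point sets $F$ already give the gap condition of \cite[Theorem 4]{BKM} and the ratio condition of \cite[Theorem 2.1]{BHMV2}. The converse of the corollary is false, as we shall see in Theorem \ref{thnoint}.

\section{Arithmetic progressions and random deletion}\label{secap}

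In this section $\alpha_k>0$, $\alpha_k\to0$, and
$$\Gamma=\bigcup_{k\in\N}\big(\alpha_k\Z\cap[k,k+1)\big).$$
If the steps do not tend to zero, then the corresponding set is type $2$ by \cite[Theorem 4]{BKM}.

\begin{definition}
Let $\Lambda\subset\Gamma$. A measurable $u:[0,1)\to[0,1]$ is a \emph{profile} of $\Lambda$ along a sequence of integers $k_j\to\infty$ if
$$\alpha_{k_j}\#(\Lambda\cap(k_j+I))\to\int_Iu\qquad\text{for every interval }I\subset[0,1).$$
We extend profiles by zero outside $[0,1)$.
\end{definition}

The left-hand side is at most $\mu(I)+\alpha_{k_j}$. By Helly's selection theorem, every sequence $k_j\to\infty$ therefore has a subsequence along which there is a profile. The convergence is then uniform in $I$.

\begin{theorem}\label{thap}
Suppose that $\Lambda\subset\Gamma$ and $c:=\liminf_k\alpha_k\#(\Lambda\cap[k,k+1))>0$. Then $\Lambda$ is type $1$ if and only if both of the following conditions hold.
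\begin{itemize}
\item[(P)] Every profile of $\Lambda$ is positive almost everywhere on $[0,1)$.
\item[(A)] The ratios $\alpha_{k+1}/\alpha_k$ take only finitely many values, and there is $t>0$ such that $t/\alpha_k\in\N$ for all large $k$.
\end{itemize}
In particular, $\Gamma$ itself is type $1$ if and only if {\rm(A)} holds.
\end{theorem}

\begin{lemma}\label{lemhit}
Assume {\rm(A)}. Let $\Lambda\subset\Gamma$, let $E$ be measurable, and let $C=C_n(E)$ for some $n$. Suppose that for every $\theta\in\R$ there is $\ell\in\Z$ such that
\begin{equation}\label{eqhit}
\int_Cu(\theta+\ell-z)\,dz>0\qquad\text{for every profile $u$ of $\Lambda$}.
\end{equation}
Then $C(\one_E)$ has full measure.
\end{lemma}

\begin{proof}
For large $k$ the numbers $q_k=t/\alpha_k$ are integers. They tend to infinity, and by (A) their prime factors lie in a fixed finite set $S$. For almost every $x$, the conclusion of Lemma \ref{lemriemann} holds for all the sets $V\setminus C$, where $V$ is a simple set with rational endpoints. Fix such an $x$, and suppose that $x\in D(\one_E)$.

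There are $\lambda_j\in\Lambda$ with $\lambda_j\to\infty$ and $y_j=x+\lambda_j\in E\cap[n,\infty)$. By \eqref{defCn}, the set $y_j-\Lambda$ does not meet $C$. Pass to a subsequence for which $y_j-\lfloor y_j\rfloor$ converges to some $\theta$. Take $\ell$ as in \eqref{eqhit} and put $k_j=\lfloor y_j\rfloor-\ell$. After passing to a further subsequence, $\Lambda$ has a profile $u$ along $(k_j)$.

As $\lambda_j-k_j$ is bounded, the quotients $\alpha_{\lfloor\lambda_j\rfloor}/\alpha_{k_j}$ take finitely many values. Hence there is $L\in\N$, with prime factors in $S$, such that $\lambda_j\in(\alpha_{k_j}/L)\Z$ for all large $j$. Consequently
$$X_j:=y_j-(\Lambda\cap[k_j,k_j+1))\subset\Big(x+\frac t{Lq_{k_j}}\Z\Big)\setminus C.$$
Since $y_j-k_j\to\theta+\ell$, for every $V$ as above we obtain
$$\int_Vu(\theta+\ell-z)\,dz=\lim_j\alpha_{k_j}\#(X_j\cap V)\le L\mu(V\setminus C).$$
Letting $\mu(V\triangle C)\to0$ contradicts \eqref{eqhit}.
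\end{proof}

\begin{proof}[Proof of Theorem \ref{thap}]
Assume (P) and (A). If $\Lambda$ were type $2$, then by Theorem \ref{thmain} it would have a witness $\one_E$, and some $C=C_n(E)$ would have positive measure. Given $\theta$, choose $\ell$ so that $C\cap(\theta+\ell-[0,1))$ has positive measure. Then (P) gives \eqref{eqhit}, so $C(\one_E)$ has full measure, a contradiction.

For the converse, assume that $\Lambda$ is type $1$. We proceed in three steps.

\emph{Step 1: condition {\rm(P)}.} Let $u$ be a profile along $(k_j)$. Then $\int u\ge c>0$. The sets $F_j=\{k_j+1\}$ and the numbers $\delta_j=\alpha_{k_j}$ satisfy \eqref{eqtype} with the function $z\mapsto u(1-z)$. By Theorem \ref{thtype}, $u$ is positive almost everywhere on $[0,1)$.

\emph{Step 2: the ratios.} Take $M$ from \eqref{eqcomp} for $I=[0,1/4)$ and $J=[-2,2]$. Let $k$ be large and $l=k\pm1$, and put
$$F=\alpha_k\Z\cap[k+1/4,\,k+1/2).$$
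If $y\in F$, $\lambda\in\Lambda$ and $y-\lambda\in I$, then $\lambda\in[k,k+1)$, so $y-\lambda\in\alpha_k\Z$. Thus $N_F(I)\le1/\alpha_k$.

Let $b\ge1$ be the number of cosets of $\alpha_l\Z$ that meet $F$. Points $y\in F$ from different cosets give disjoint subsets $y-(\Lambda\cap[l,l+1))$ of $J$. Hence $N_F(J)\ge bc/(2\alpha_l)$, and \eqref{eqcomp} yields
$$b\,\alpha_k/\alpha_l\le M':=2M/c.$$
Interchanging $k$ and $l$ also gives $\alpha_l/\alpha_k\le M'$, and so $b\le M'^2$. Now $F$ is an arithmetic progression with difference $\alpha_k$, and $\#F\to\infty$. By the pigeonhole principle $\alpha_k/\alpha_l$ is rational, with denominator at most $M'^2$. As these ratios are bounded, they take only finitely many values.

\emph{Step 3: a common multiple.} By Step 2 there are $k_0$ and a finite set $S$ of primes such that, for $k\ge k_0$, the number $r_k=\alpha_k/\alpha_{k_0}$ is a product of integer powers of primes from $S$. Write $v_p$ for the $p$-adic valuation. If $w_p=\sup_{k\ge k_0}v_p(r_k)$ is finite for each $p\in S$, then $t=\alpha_{k_0}\prod_{p\in S}p^{w_p}$ is as required in (A). Suppose instead that $w_p=\infty$ for some $p$.

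Put $h=1/20$. Now take $M$ from \eqref{eqcomp} for $I=[0,h)$ and $J=[3h,5h)$, and fix an integer $m>4M$. Choose $k_1\ge\max(k_0,M)$ so large that, for every $k\ge k_1$, we have $\alpha_k\le h/5$ and $\Lambda$ meets each subinterval of $[k,k+1)$ of length $h$. This is possible by (P). Then choose $k_1<k_2<\dots<k_m$ with
$$p^{\,v_p(r_{k_{i+1}})-v_p(r_{k_i})}>1/\alpha_{k_i}\qquad(1\le i<m),$$
and write $G_i=\alpha_{k_i}\Z$. We claim that
\begin{equation}\label{eqindep}
g_i\in G_i,\quad|g_i|\le1,\quad g_1+\dots+g_m=0\quad\Longrightarrow\quad g_1=\dots=g_m=0.
\end{equation}
Indeed, let $g_i=\nu\alpha_{k_i}$ be the first non-zero term. Then $p^{v_p(\nu)}\le|\nu|\le1/\alpha_{k_i}$. So $v_p(g_i/\alpha_{k_0})<v_p(g_j/\alpha_{k_0})$ for all $j>i$, and the sum cannot vanish.

Let $Y$ be the set of sums $g_1+\dots+g_m$ with $g_j\in G_j\cap[0,3h)$ for all $j$. Let $Y_i\subset Y$ consist of the sums with $g_i\in[h,2h)$. By \eqref{eqindep} these representations are unique, and $\alpha_{k_i}\le h/5$ gives $\#Y_i\ge\#Y/4$. Choose
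$$y_i\in G_i\cap[k_i+1/2,\,k_i+1/2+h),\qquad d_i\in(y_i-\Lambda)\cap[3h,4h).$$
Then $d_i\in G_i$. An element of $Y_i+d_i$ has its $i$th coordinate in $[4h,6h)$ and its other coordinates in $[0,3h)$. By \eqref{eqindep}, the sets $Y_i+d_i$ are pairwise disjoint.

For $z\in h\Z$ define
$$F_z=\bigcup_{i=1}^m\{y_i+a-z:a\in Y_i\cap[z,z+h)\}\subset[M,\infty).$$
Suppose that $a\in Y_i\cap[z,z+h)$, $\lambda\in\Lambda$ and $y_i+a-z-\lambda\in I$. Then $g=y_i-\lambda$ satisfies $|g|<h$, so $\lambda\in[k_i,k_i+1)$ and $g\in G_i$. It follows that $a+g\in Y\cap[z,z+h)$. Therefore
$$N_{F_z}(I)\le\#(Y\cap[z,z+h)).$$
On the other hand, the points $a+d_i-z$ with $a\in Y_i\cap[z,z+h)$ and $1\le i\le m$ are distinct and belong to $(F_z-\Lambda)\cap J$. Summing over $z$ and using \eqref{eqcomp}, we get
$$\frac m4\,\#Y\le\sum_{i=1}^m\#Y_i\le\sum_zN_{F_z}(J)\le M\sum_zN_{F_z}(I)\le M\,\#Y.$$
This contradicts $m>4M$, and (A) is proved.
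\end{proof}

\begin{corollary}\label{corrandom}
Let $0<p<1$, and form $\Lambda$ by keeping each point of $\Gamma$ independently with probability $p$. If {\rm(A)} holds and
\begin{equation}\label{eqrandom}
\sum_ke^{-\eps/\alpha_k}<\infty\qquad\text{for every }\eps>0,
\end{equation}
then $\Lambda$ is almost surely type $1$. In all other cases it is almost surely type $2$.
\end{corollary}

\begin{proof}
Assume \eqref{eqrandom}. For an interval $I\subset[0,1)$ and large $k$, Hoeffding's inequality gives
$$\mathbb P\Big(\alpha_k\big|\#(\Lambda\cap(k+I))-p\,\#(\Gamma\cap(k+I))\big|>\eps\Big)\le2e^{-\eps^2/\alpha_k}.$$
Apply the Borel--Cantelli lemma for rational $\eps$ and for intervals with rational endpoints. Almost surely the only profile of $\Lambda$ is the constant $p$, and then Theorem \ref{thap} shows that $\Lambda$ is type $1$ exactly when (A) holds.

Suppose that the series diverges for some $\eps$, and choose $h\in(0,1)$ with $(1-p)^h\ge e^{-\eps}$. The events $\Lambda\cap[k,k+h)=\emptyset$ are independent and have probabilities at least $(1-p)e^{-\eps/\alpha_k}$. Almost surely infinitely many of them occur, so $\Lambda$ is type $2$ by \cite[Theorem 4]{BKM}.
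\end{proof}

For non-increasing $(\alpha_k)$, condition \eqref{eqrandom} is equivalent to $\alpha_k\log k\to0$. Thus a random subset of the set in Example \ref{exknown}(a) is almost surely type $1$ if and only if $m_{k+1}-m_k$ is bounded and $2^{-m_k}\log n_{k+1}\to0$.

We can now show that Theorem \ref{thold} cannot be strengthened to statement (b) of Theorem \ref{thint}.

\begin{theorem}\label{thnoint}
There is a type $2$ set $\Lambda$ such that, for every witness $f$, the set $D(f)$ has positive measure in every interval.
\end{theorem}

\begin{proof}
Let $G$ be a dense open subset of $(0,1)$ with $\mu(G)<1$. Put $\alpha_k=2^{-k}$ and
$$\Lambda=\{k+j2^{-k}:k\in\N,\ j\in\Z,\ [j2^{-k},(j+1)2^{-k})\subset G\}.$$
The only profile of $\Lambda$ is $\one_G$, so $\Lambda$ is type $2$ by Theorem \ref{thap}.

Suppose that $C(f)$ contains almost all of a bounded interval $I$. By Theorem \ref{thmain} we may assume that $f=\one_E$. The function $\theta\mapsto\mu(I\cap(\theta+\Z-G))$ is continuous, periodic and positive, so it has a minimum $\gamma>0$. Choose $n$ with $\mu(I\setminus C_n(E))<\gamma$. For each $\theta$ the set $C_n(E)$ then meets some $\theta+\ell-G$ in positive measure. By Lemma \ref{lemhit}, $C(f)$ has full measure, and $f$ is not a witness.
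\end{proof}

\section{Type $2$ is not a Borel property}\label{secborel}

Let $\Gamma_0=\bigcup_{k\in\N}(2^{-k}\Z\cap[k,k+1))$, and identify its subsets with the points of the compact metrizable space $\{0,1\}^{\Gamma_0}$. A \emph{tree} is a set of finite sequences from $\N$ that is closed under taking initial segments. It is \emph{ill-founded} if it contains all finite initial segments of some infinite sequence. In the product topology the ill-founded trees form a complete analytic set \cite[Theorem 27.1]{Ke}. That is, this set is analytic, and every analytic subset of a zero-dimensional Polish space is its preimage under a continuous map. A complete analytic set is not Borel.

\begin{theorem}\label{thborel}
The infinite type $2$ subsets of $\Gamma_0$ form a complete analytic subset of $\{0,1\}^{\Gamma_0}$. In particular, neither type $1$ nor type $2$ is a Borel property.
\end{theorem}

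\begin{proof}
In Theorem \ref{thtype} it suffices to require \eqref{eqtype} for intervals with rational endpoints. Code finite sets by elements of $\bigcup_n\R^n$. Then $N_F(I)$ is a Borel function of $(\Lambda,F)$, and the requirements of that theorem define a Borel set of quadruples $(\Lambda,(F_k),(\delta_k),u)$. They fail for finite $\Lambda$. Projecting onto the first coordinate shows that our set is analytic.

It remains to construct a continuous map $T\mapsto\Lambda_T$ from trees to infinite subsets of $\Gamma_0$ such that $\Lambda_T$ is type $2$ exactly when $T$ is ill-founded. For a finite sequence $s=(s_1,\dots,s_n)$, $n\ge0$, define on $[0,1)$
$$B_s=\bigcup_{i=1}^n\big\{z\in[0,1):\{2^{s_i}z\}<2^{-i-1}\big\},\qquad u_s=\one_{B_s}+2^{-n}\one_{[0,1)\setminus B_s},$$
where $\{\cdot\}$ is the fractional part. For $n\ge1$ we have $1/4\le\mu(B_s)\le1/2$.

Fix a map $\sigma$ from $\N$ to the finite sequences which takes every value infinitely often and satisfies
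$$k\ge2n+1+\max_is_i\qquad\text{whenever }\sigma(k)=s=(s_1,\dots,s_n),$$
with $\max\emptyset=0$. Under this condition $B_s$ is a union of dyadic intervals of length $2^{n-k}$. If $\sigma(k)\notin T$, let $\Lambda_T\cap[k,k+1)=\Gamma_0\cap[k,k+1)$. If $\sigma(k)=s\in T$, let
$$\Lambda_T\cap[k,k+1)=k+\Big((B_s\cap2^{-k}\Z)\cup([0,1)\cap2^{n-k}\Z)\Big).$$
Each coordinate of $\Lambda_T$ depends on one coordinate of $T$, so the map is continuous.

When $\sigma(k)=s\in T$, we have $2^{-k}\#(\Lambda_T\cap(k+I))=\int_Iu_s$ for each dyadic interval $I\subset[0,1)$ of length $2^{n-k}$. Hence, for every interval $I\subset[0,1)$,
\begin{equation}\label{eqtree}
\Big|2^{-k}\#(\Lambda_T\cap(k+I))-\int_Iu_s\Big|\le2^{1+n-k}\le2^{1-k/2}.
\end{equation}
So Theorem \ref{thap} applies, with $c\ge1/4$. Condition (A) holds, and therefore $\Lambda_T$ is type $1$ exactly when it satisfies (P).

Suppose that $T$ contains all initial segments $b|n$ of an infinite sequence $b$. The sets $B_{b|n}$ increase to a set $B$ with $\mu(B)\le1/2$, and $u_{b|n}\to\one_B$ pointwise. Choose $k_n\to\infty$ with $\sigma(k_n)=b|n$. By \eqref{eqtree}, $\one_B$ is a profile along $(k_n)$, so (P) fails.

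Now suppose that $T$ is not ill-founded. Let $u$ be a profile along $(k_j)$, and write $s^j=\sigma(k_j)$. If $s^j\notin T$ for infinitely many $j$, then $u=1$ almost everywhere. If some $s\in T$ occurs infinitely often among the $s^j$, then $u=u_s>0$ almost everywhere.

In the remaining case, the initial segments of those $s^j$ that lie in $T$ form an infinite subtree of $T$. By K\"onig's lemma, one of its nodes has infinitely many immediate successors. Thus there are $i$ and a subsequence along which $s^j\in T$, the entry $s^j_i$ is defined, and $s^j_i\to\infty$. Along this subsequence, for every interval $I\subset[0,1)$,
$$\int_Iu_{s^j}\ge\mu\big(\big\{z\in I:\{2^{s^j_i}z\}<2^{-i-1}\big\}\big)\to2^{-i-1}\mu(I).$$
By \eqref{eqtree}, $u\ge2^{-i-1}$ almost everywhere on $[0,1)$. Hence (P) holds, and $\Lambda_T$ is type $1$.
\end{proof}

The increasing enumeration of an infinite subset of $\Gamma_0$ depends continuously on the subset. So type $2$ is not a Borel property of the sequence $(\lambda_n)\in\R^{\N}$ either. In particular, the quantifier over sequences in Theorem \ref{thtype} cannot be replaced by any combination of quantifiers over countable sets applied to Borel conditions on $\Lambda$.

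\end{document}
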